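# The dimension criterion for double cosets is exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duckworth gave a sufficient condition for a double coset collection $H\backslash G/P$ to be infinite, where $G$ is reductive, $P$ is parabolic and $H$ has maximal rank. We prove an exact root-theoretic formula for the number of parameters of $H\backslash G/P$. It holds for every reductive subgroup $H$ in characteristic zero, and for reductive $H$ of maximal rank in good characteristic. In particular, the dimension criterion becomes necessary and sufficient. As an application we classify the multiple flag varieties of finite type for all exceptional groups.

## 1. Introduction

We work over an algebraically closed field $k$. Groups are linear algebraic, subgroups are closed, and $G$ is connected reductive. For an action of $H$ on a variety $Y$, let $Y_j$ be the set of points whose orbit has dimension $j$. The *modality* is
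$$\operatorname{mod}(H,Y)=\max_j\,(\dim Y_j-j).$$
It is the number of parameters on which the orbits depend, and it vanishes exactly when there are finitely many orbits. Thus $H\backslash G/P$ is finite if and only if $\operatorname{mod}(H,G/P)=0$.

### Previous results

Let $H\le G$ be connected of maximal rank, and let $s\in H\cap P$ be semisimple. Writing centralizers as subscripts, put
$$\Delta(s,P)=\dim Z(G_s)+\dim G_s-\dim H_s-\dim P_s .$$
Duckworth's Dimension Criterion [D1, Theorem 1.1] says that $H\backslash G/P$ is infinite if $\Delta(s,P)>0$. The best related results known to me are the following.

* **Case-by-case classifications.** The finite cases are known for reductive subgroups of maximal rank in classical groups [D2], and for several families of irreducible subgroups [GLMS, Ri]. I recall that Duckworth also treated exceptional groups. I could not consult that work, and I claim no novelty for lists of finite cases in maximal rank.
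* **Quiver methods.** Kac's theorem [Ka] determines the modality of spaces of quiver representations; see also [CB]. It gives necessary and sufficient Tits form criteria for certain flag problems in type $A$ [MWZ1], most recently in [FN2, Theorem 2.4].
* **General criteria in characteristic zero.** For a Borel subgroup the modality equals the codimension of a generic orbit [Vi]. For general $P$, Aizenbud and Gourevitch [AG1] show that $H\backslash G/P$ is finite if and only if $\dim(\mathcal O\cap\mathfrak h^\perp)\le\frac12\dim\mathcal O$ for all orbits $\mathcal O$ in the closure of the Richardson orbit of $P$. In [AG2] they express the modality through the ranks of the symplectic forms on these intersections. These results leave the intersections to be computed.
* **Multiple flag varieties.** Those with finitely many $G$-orbits are classified for classical groups in [MWZ1, MWZ2, Ma], and when one factor is $G/B$ in [St]. Types $G_2$ and $F_4$ are treated in [BDEK], the latter by computer, and types $E_6,E_7,E_8$ are left open there.

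### New results

For a diagonalizable subgroup $S\le H$ and an irreducible subvariety $F$ of the fixed locus $Y^S$, put
$$\delta(S,F)=\dim F-\dim C_H(S)+\dim S .$$
Let $m(H,Y)$ be the maximum of $\delta(S,F)$ over all subtori $S\le H$, including $S=1$, and all irreducible components $F$ of $Y^S$.

**Theorem A.** *In any characteristic and for any action, $\operatorname{mod}(H,Y)\ge\delta(S,F)$ for all diagonalizable $S$ and all $F$ as above. In particular $\operatorname{mod}(H,Y)\ge m(H,Y)$.*

This is the elementary half, and it contains Duckworth's criterion. The main result is the reverse inequality.

**Theorem B.** *Let $\operatorname{char}k=0$ and let $H$ be connected reductive. Let $Y$ be either a flag variety $G/P$ with $H\le G$, or a smooth irreducible affine $H$-variety. Then*
$$\operatorname{mod}(H,Y)=m(H,Y).$$

For $Y=G/P$ this is a finite count of roots. Choose maximal tori $T_H\le T$ of $H$ and $G$, and conjugate $P$ so that it has a Levi factor $L\ge T$. Let $\Phi,\Phi_H,\Phi_L$ be the root systems and $W$ the Weyl group of $G$. A superscript $S$ selects the roots trivial on $S$. Then Theorem B reads
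$$\operatorname{mod}(H,G/P)=\max_{S,\ w\in W}\Big(\tfrac12\,|\Phi^S\setminus w\Phi_L|-|\Phi_H^S|-\dim T_H/S\Big).\tag{1}$$
Here $S$ runs over the finitely many tori $(T_H\cap\bigcap_{\alpha\in\Sigma}\ker\alpha)^\circ$ with $\Sigma\subseteq\Phi$.

No assumption is made on the rank of $H$. For example, (1) decides finiteness for every double flag variety $G/P\times K/Q$ of a symmetric pair $(G,K)$, the problem surveyed in [FN1]: embed $K$ diagonally in $G\times K$. The affine case of Theorem B computes the modality of every representation of $H$ from its weights.

A *Levi subsystem* is the intersection of $\Phi$ with a linear subspace. For a Levi subsystem $\Psi$ put
$$d_\Psi(P)=\max_{w\in W}\tfrac12|\Psi\setminus w\Phi_L|.$$

**Theorem C.** *Let $\operatorname{char}k$ be zero or good for $G$. Let $H\le G$ be connected reductive and contain $T$. Let $Y=G/Q_1\times\dots\times G/Q_r$ with each $Q_i$ parabolic. Then*
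$$\operatorname{mod}(H,Y)=m(H,Y)=\max_\Psi\Big(\sum_{i=1}^r d_\Psi(Q_i)-|\Psi\cap\Phi_H|-\operatorname{rk}\Psi\Big),\tag{2}$$
*where $\Psi$ runs over the Levi subsystems of $\Phi$.*

**Corollary D.** *For $k$ and $H$ as in Theorem C, $\operatorname{mod}(H,G/P)$ is the maximum of $\Delta(s,P')$ over all conjugates $P'$ of $P$ and all semisimple $s\in H\cap P'$. So $H\backslash G/P$ is infinite if and only if Duckworth's inequality holds for some such pair.*

Number the simple roots as in Bourbaki. Write $P_J$ for the standard parabolic subgroup obtained by crossing off the nodes in $J$. In $E_7$, let $(A_3+A_1)''$ be the class of the Levi subsystem with base $\{\alpha_2,\alpha_4,\alpha_5,\alpha_7\}$.

**Theorem E.** *Let $G$ be simple of exceptional type, in characteristic zero or good characteristic. Let $Q_1,\dots,Q_r$ be proper standard parabolic subgroups, with $r\ge3$. Then $G$ has finitely many orbits on $\prod G/Q_i$ if and only if $r=3$ and, up to order, the triple appears below.*

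| $G$ | $Q_1$ | $Q_2$ | $Q_3$ |
|---|---|---|---|
| $F_4$ | $P_1$ | $P_4$ | maximal, or $P_{1,4}$ |
| $E_6$ | $P_1,P_6$ | $P_1,P_2,P_3,P_5,P_6,P_{1,6}$ | arbitrary |
| $E_7$ | $P_7$ | $P_1,P_2,P_7$ | arbitrary |
| $E_7$ | $P_7$ | $P_6$ | its Levi root system contains a Levi subsystem $A_4$, $A_3+A_2$ or $(A_3+A_1)''$ |

Finiteness in the two middle rows is known from [St]. The first row corrects one entry of [BDEK]; see Remark 7.

I do not prove the equality $\operatorname{mod}=m$ in bad characteristic, or for subgroups of smaller rank in positive characteristic.

## 2. The lower bound and fixed loci

**Proof of Theorem A.** We use a tangent space argument in the style of Richardson. Put $c=\dim C_H(S)-\dim S$.

Let $y\in Y^S$, with stabilizer $H_y\ge S$. The map $H/H_y\to Hy$ is an equivariant homeomorphism. Taking $S$-invariants is exact, so the dimension of $(Hy)^S$ at $y$ is at most
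$$\dim(\mathfrak h/\operatorname{Lie}H_y)^S=\dim\mathfrak h^S-\dim(\operatorname{Lie}H_y)^S\le c .$$
Here we used $\mathfrak h^S=\operatorname{Lie}C_H(S)$ and $\operatorname{Lie}S\subseteq(\operatorname{Lie}H_y)^S$. Thus every orbit meets $F$ in dimension at most $c$.

Shrink $F$ so that $F\subseteq Y_j$ for some $j$. The fibres of the action map $H\times F\to Y_j$ have dimension at most $c+\dim H-j$. Hence $\dim Y_j-j\ge\dim F-c$. ∎

**Lemma 1.** *Let $S\le T$ be a torus and $M=C_G(S)$. The components of $(G/P)^S$ are the orbits $MwP/P$ with $w\in W$. Each is a flag variety of $M$, of dimension $\frac12|\Phi^S\setminus w\Phi_L|$.*

*Proof.* A conjugate of $P$ containing $S$ contains a maximal torus of $G$ containing $S$. This torus lies in $M$, so it is $M$-conjugate to $T$. Hence $(G/P)^S$ is the union of the finitely many stated orbits. Each is closed and has the stated dimension, because $M\cap wPw^{-1}$ is parabolic in $M$ with Levi root system $\Phi^S\cap w\Phi_L$. ∎

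For $S\le T_H$, enlarging $S$ to $(T_H\cap\bigcap_{\alpha\in\Phi^S}\ker\alpha)^\circ$ changes neither $M$, nor $C_H(S)$, nor the fixed locus. So in every characteristic the root counts in (1) and (2) equal $m(H,Y)$.

**Lemma 2.** *Let $H$ be connected reductive, $Y$ smooth, $S\le H$ a torus and $F$ a component of $Y^S$. Then $m(C_H(S)/S,F)\le m(H,Y)$.*

*Proof.* A subtorus of $C_H(S)/S$ has the form $S'/S$ for a torus $S'\ge S$, and its centralizer is $C_H(S')/S$. Since $Y^S$ is smooth, $F$ is open and closed in it. So each component of $F^{S'}$ is a component of $Y^{S'}$, and the two values of $\delta$ agree. ∎

## 3. Proof of Theorem B

In this section $\operatorname{char}k=0$. We prove the theorem for every smooth irreducible $H$-variety $Y$ with the following property.

> $(\ast)$ There is a proper equivariant morphism $\rho:T^*Y\to V$ to a finite-dimensional $H$-module.

For $Y=G/P$, take the projection of the closed subvariety $T^*Y\subseteq Y\times\mathfrak g^*$ to $\mathfrak g^*$. For affine $Y$, take an equivariant closed embedding of the affine variety $T^*Y$.

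We measure modality by the rank of a symplectic form, as in [AG2]. Contracting by a cocharacter is a familiar way to prove that a nilpotent cone is isotropic (compare [Gi, Pe]). Here we use it to pass to a smaller group without changing that rank.

Let $n=\dim Y$, let $\theta$ be the tautological $1$-form on $T^*Y$, and let $\omega=d\theta$. Both forms are $H$-invariant. Put
$$N(H,Y)=\{(y,\xi)\in T^*Y:\ \xi|_{\mathfrak h\cdot y}=0\}.$$
This set is closed and $H$-stable. At its points, $\theta$ vanishes on the vector fields generated by $\mathfrak h$. Its fibre over a point of $Y_j$ has dimension $n-j$, so
$$\dim N(H,Y)=n+\operatorname{mod}(H,Y).\tag{3}$$

Let $S\le H$ be a torus and $F$ a component of $Y^S$. For $y\in F$ we have $T_yF=(T_yY)^S$. So restriction of covectors identifies the part of $(T^*Y)^S$ over $F$ with $T^*F$. Under this identification:

* $\omega$ restricts to the canonical symplectic form of $T^*F$;
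* $N(H,Y)\cap T^*F\subseteq N(C_H(S)/S,F)$;
* $\rho$ restricts to a proper map $T^*F\to V^S$, so $(C_H(S)/S,F)$ satisfies $(\ast)$.

The *rank* of a $2$-form on a smooth irreducible variety will mean its largest rank at a point. It is attained on a dense open set.

**Proposition 3.** *Let $H$ be connected reductive and assume $(\ast)$. Let $A$ be a smooth irreducible variety and $\varphi:A\to T^*Y$ a morphism with image in $N=N(H,Y)$. Then $\operatorname{rank}\varphi^*\omega\le2\,m(H,Y)$.*

*Proof.* We use induction on $\dim H$.

**Case 1: some point of $\varphi(A)$ has finite stabilizer.** This includes the case $\dim H=0$.

For general $a\in A$, the point $z=\varphi(a)$ has finite stabilizer. So $E=\mathfrak h\cdot z\subseteq T_z(T^*Y)$ has dimension $\dim H$. If $\eta$ is the vector field of an element of $\mathfrak h$, then $\iota_\eta\omega=-d(\theta(\eta))$, and the function $\theta(\eta)$ vanishes on $N$. Both $Hz$ and $\varphi(A)$ lie in $N$. Hence both $E$ and $d\varphi(T_aA)$ lie in the $\omega$-orthogonal space $E^\perp$. Therefore
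$$\operatorname{rank}\varphi^*\omega\le\dim E^\perp/E=2(n-\dim H)=2\,\delta(1,Y)\le 2\,m(H,Y).$$

**Case 2: every point of $\varphi(A)$ has infinite stabilizer.**

*Step 1: choosing a cocharacter.* For a cocharacter $\lambda$ of $H$, let $V_{\ge0}(\lambda)$ be the sum of its weight spaces of nonnegative weight.

Let $v\in\rho\varphi(A)$. Its stabilizer is infinite, so it contains $\mathbb G_m$ or $\mathbb G_a$. In the first case a nontrivial cocharacter fixes $v$. In the second case a nonzero nilpotent element $e\in\mathfrak h$ kills $v$. The Jacobson–Morozov theorem then gives a homomorphism $\mathrm{SL}_2\to H$ whose diagonal cocharacter $\lambda$ satisfies $\ker(e|_V)\subseteq V_{\ge0}(\lambda)$. In both cases $v\in V_{\ge0}(\lambda)$ for some nontrivial $\lambda$.

Every cocharacter is conjugate into $T_H$. So $A$ is covered by the projections of the closed sets
$$B_\lambda=\{(h,a)\in H\times A:\ h\,\rho\varphi(a)\in V_{\ge0}(\lambda)\},$$
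where $\lambda$ runs over the nontrivial cocharacters of $T_H$. There are only finitely many distinct sets $B_\lambda$, because $V$ has finitely many weights. Hence an irreducible component of some $B_\lambda$ dominates $A$. Fix this $\lambda$. By generic smoothness, the component has a smooth dense open subset $B$ on which the projection $\pi:B\to A$ is smooth.

*Step 2: moving by $H$ preserves the rank.* Define $\psi:B\to T^*Y$ by $\psi(h,a)=h\varphi(a)$. Its image lies in $N$. For a tangent vector $\tau$ to $B$ at $(h,a)$, the vector $d\psi(\tau)$ is the sum of $h_*\,d\varphi\,d\pi(\tau)$ and a vector tangent to an $H$-orbit in $N$. The form $\theta$ is invariant and kills the second summand. So $\psi^*\theta=\pi^*\varphi^*\theta$. Applying $d$ and using the smoothness of $\pi$ gives
$$\operatorname{rank}\psi^*\omega=\operatorname{rank}\varphi^*\omega .$$

*Step 3: passing to the limit preserves the rank.* Put $\psi_t(b)=\lambda(t)\psi(b)$ for $t\ne0$. Since $\rho\psi(B)\subseteq V_{\ge0}(\lambda)$, the map $(t,b)\mapsto\rho\psi_t(b)$ extends to $\mathbb A^1\times B$.

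The local ring of $\mathbb A^1\times B$ at the generic point of $\{0\}\times B$ is a discrete valuation ring, and $\rho$ is proper. So $(t,b)\mapsto\psi_t(b)$ extends over that generic point. After shrinking $B$, it extends to a morphism $\mathbb A^1\times B\to T^*Y$.

The forms $\psi_t^*\omega$ on $B$ depend regularly on $t$. They equal $\psi^*\omega$ for $t\neq0$, because $\omega$ is invariant. Hence $\psi_0^*\omega=\psi^*\omega$.

*Step 4: induction.* Let $S=\lambda(\mathbb G_m)$. The identity $\lambda(u)\psi_t=\psi_{ut}$ persists at $t=0$, and $N$ is closed. So $\psi_0(B)\subseteq N\cap(T^*Y)^S$. As $B$ is irreducible, $\psi_0(B)\subseteq N(C_H(S)/S,F)$ for a single component $F$ of $Y^S$.

The group $C_H(S)/S$ is connected reductive, of smaller dimension than $H$. By induction and Lemma 2,
$$\operatorname{rank}\varphi^*\omega=\operatorname{rank}\psi_0^*\omega\le2\,m(C_H(S)/S,F)\le2\,m(H,Y).\qquad∎$$

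**Proof of Theorem B.** Let $d=\operatorname{mod}(H,Y)$. By (3), $N$ contains a smooth irreducible subvariety $A$ of dimension $n+d$. The $\omega$-orthogonal of a tangent space of $A$ has dimension $n-d$. So $\omega|_A$ has rank at least $(n+d)-(n-d)=2d$. Proposition 3 gives $d\le m(H,Y)$, and Theorem A gives the reverse inequality. ∎

**Corollary 4.** *In the setting of Theorem B, $H$ has finitely many orbits on $Y$ if and only if, for every subtorus $S\le H$, the group $C_H(S)$ has a dense orbit on each component of $Y^S$.*

*Proof.* A dense orbit on $F$ forces $\delta(S,F)\le0$, since $S$ acts trivially on $F$. Conversely, if $m(H,Y)=0$, then Lemma 2 and the theorem under $(\ast)$ give $\operatorname{mod}(C_H(S)/S,F)=0$. ∎

**Remark 5.** Reductivity cannot be dropped. The translation group $\mathbb G_a^2$ acting on $\mathbb P^2$ has $m=0$ and modality $1$.

## 4. Proofs of Theorem C and Corollary D

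In characteristic zero, Theorem C is Theorem B for $H$ embedded diagonally in $G^r$. So let $p=\operatorname{char}k>0$ be good. By Theorem A, it suffices to prove $\operatorname{mod}(H,Y)\le m(H,Y)$. Neither side changes on passing to the adjoint group, so assume that $G$ is adjoint.

We use the following known facts about good characteristic.

**(a)** For each $\Sigma\subseteq\Phi$, the group $\mathbb Z\Phi/\mathbb Z\Sigma$ has no $p$-torsion [SS, I.4]. The nonzero Chevalley structure constants are prime to $p$, so $\Phi_H$ is a closed subsystem. The prime $p$ is good for every closed subsystem.

**(b)** A connected reductive group $M$ has finitely many nilpotent orbits. Each nilpotent $e\in\mathfrak m$ has an associated cocharacter $\lambda$. For the grading defined by $\lambda$ we have $e\in\mathfrak m_2$. The orbit of $e$ under the parabolic subgroup with Lie algebra $\mathfrak m_{\ge0}$ is dense in $\mathfrak m_{\ge2}$ [Ja, §§2, 5].

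**(c)** If $K\le M$ is connected reductive of maximal rank and $e\in\operatorname{Lie}K$ is nilpotent, then a cocharacter associated to $e$ in $K$ is associated to $e$ in $M$ [FR].

View points of $Y$ as tuples of parabolic subgroups. For $x\in\mathfrak g$ and a subset $F$ of $Y$, or of one of its factors, let $F^x$ be the set of points of $F$ whose parabolic subgroups all have $x$ in their Lie algebras.

For a Levi subsystem $\Psi$, put
$$S=\Big(\bigcap_{\alpha\in\Psi}\ker\alpha\Big)^\circ,\qquad M=C_G(S),\qquad K=C_H(S).$$
For a component $F$ of $Y^S$ and a nilpotent $e\in\operatorname{Lie}K$, put
$$\beta(\Psi,F,e)=\dim S+\dim F^e-\dim C_K(e).$$

**Step 1: $\operatorname{mod}(H,Y)\le\max\beta$.** Let $I=\{(x,y)\in\mathfrak h\times Y:y\in Y^x\}$. Its fibre over $y$ contains $\operatorname{Lie}H_y$. Hence $\dim I\ge\dim H+\operatorname{mod}(H,Y)$.

Let $(x,y)\in I$, and let $x=s+e$ be the Jordan decomposition. After conjugating by $H$, we may assume $s\in\operatorname{Lie}T$. By (a), $\Psi=\{\alpha:d\alpha(s)=0\}$ is a Levi subsystem. Also by (a), the common kernel of the $d\alpha$ with $\alpha\in\Psi$ has dimension $\dim S$, so $s\in\operatorname{Lie}S$. Thus $C_G(s)^\circ=M$ and $e\in\operatorname{Lie}K$.

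Each parabolic subgroup in the tuple $y$ has $s$ and $e$ in its Lie algebra. It therefore contains a maximal torus centralizing $s$. That torus lies in $M$, so it contains $S$. Hence $y\in F^e$ for some component $F$ of $Y^S$.

By (b), $I$ is therefore covered by the images of finitely many maps
$$H\times\operatorname{Lie}S\times F^e\to\mathfrak h\times Y,\qquad(h,s,y)\mapsto(\operatorname{Ad}h\,(s+e),\,hy).$$
Each map is invariant under the free action $c\cdot(h,s,y)=(hc^{-1},s,cy)$ of $C_K(e)$. So $\dim I\le\dim H+\max\beta$.

**Step 2: in characteristic zero, $\beta\le m(H,Y)$.** In characteristic zero the variety $\{(x,y)\in\operatorname{Lie}K\times F:y\in F^x\}$ has fibre exactly $\operatorname{Lie}K_y$ over $y$. So its dimension is $\dim K+\operatorname{mod}(K,F)$. Its part over $\operatorname{Lie}S+\operatorname{Ad}(K)e$ has dimension $\dim K+\beta$. By Section 3 and Lemma 2,
$$\beta\le\operatorname{mod}(K/S,F)=m(K/S,F)\le m(H,Y).$$

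**Step 3: $\beta$ does not decrease under a suitable lift to characteristic zero.** Fix $\Psi,F,e$ over $k$. By (b) and (c), after conjugating $e$ by $K$, some cocharacter $\lambda$ of $T$ is associated to $e$ in $M$. Let $R\le M$ be the parabolic subgroup it defines, and let $\mathfrak u=\mathfrak m_{\ge2}$. Then $Re$ is dense in $\mathfrak u$.

All the groups involved are specified by root data and closed sets of roots. They therefore have split models over the ring $\Lambda$ of Witt vectors of $k$. We use a tilde for the corresponding objects over an algebraic closure of the fraction field of $\Lambda$. By upper semicontinuity of stabilizer dimension, the orbit of any lift of a vector has dimension at least that of the original orbit.

Lift $e$ to a $\Lambda$-linear combination $\tilde e$ of the root vectors with $\alpha\in\Psi\cap\Phi_H$ and $\langle\alpha,\lambda\rangle=2$. Then $\tilde e$ is nilpotent, $\tilde R\tilde e$ is dense in $\tilde{\mathfrak u}$, and
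$$\dim C_{\tilde K}(\tilde e)\le\dim C_K(e).\tag{4}$$
We claim that also
$$\dim F^e\le\dim\tilde F^{\tilde e}.\tag{5}$$

By Lemma 1, $F$ is a product of flag varieties of $M$, and it suffices to treat one factor. As in [DLP], decompose that factor into its finitely many orbits $Ry$, with $y$ fixed by $T$. Let $\mathfrak u_y$ be the intersection of $\mathfrak u$ with the Lie algebra of the parabolic subgroup $y$. It is a sum of root spaces.

The variety $\{(x,y')\in\mathfrak u\times Ry:y'\in(Ry)^x\}$ is the image of $R\times\mathfrak u_y$. So it is irreducible, and its dimension is $\dim Ry+\dim\mathfrak u_y$. It projects $R$-equivariantly to $\mathfrak u$, with fibre $(Ry)^e$ over $e$. Hence $(Ry)^e$ is nonempty exactly when $\mathfrak u_y$ meets the dense orbit, and in that case
$$\dim(Ry)^e=\dim Ry+\dim\mathfrak u_y-\dim\mathfrak u .$$
The same holds in characteristic zero, with the same right-hand side.

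If $x\in\mathfrak u_y$ has a dense orbit in $\mathfrak u$, then a lift of $x$ to $\tilde{\mathfrak u}_y$ has a dense orbit in $\tilde{\mathfrak u}$. So every nonempty piece $(Ry)^e$ corresponds to a nonempty piece of the same dimension in characteristic zero. This proves (5).

By (4), (5) and Step 2, $\beta(\Psi,F,e)\le m(\tilde H,\tilde Y)$. This equals $m(H,Y)$, since both are the root count in (2). Step 1 now proves Theorem C. ∎

**Proof of Corollary D.** Let $s\in H\cap P'$ be semisimple and put $D=Z(G_s^\circ)$. Then $s\in D$, and $D$ lies in every maximal torus of $G$ containing $s$. Hence $D\le H\cap P'$.

The orbit $F=G_s^\circ P'/P'$ is fixed pointwise by $D$ and has dimension $\dim G_s-\dim P'_s$. Also $C_H(D)\le H_s$ and $Z(G_s)^\circ\le D$. Theorem A gives
$$\operatorname{mod}(H,G/P)\ge\delta(D,F)\ge\Delta(s,P').$$
This part holds in every characteristic and does not use that $H$ is reductive.

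Conversely, take $\Psi$ and $w$ attaining the maximum in (2) for $Y=G/P$. Choose $s\in S$ with $G_s=C_G(S)$ [Bo, 8.18]. Then $Z(G_s)^\circ=S$, and $\Delta(s,wPw^{-1})$ equals that maximum. ∎

**Remark 6.** For classical $G$ and closed $\Phi_H$, the list of finite cases in [D2, Theorem 1] does not depend on the characteristic. Neither does the root count in (2). So for these groups the last assertion of Corollary D also holds in characteristic $2$.

## 5. Proof of Theorem E

Apply (2) with $H=G$. The irreducible components of a Levi subsystem are Levi subsystems, and $d_\Psi$ is subadditive over them. So there are finitely many orbits if and only if
$$\sum_i d_\Psi(Q_i)\le|\Psi|+\operatorname{rk}\Psi\quad\text{for every irreducible Levi subsystem }\Psi.\tag{6}$$

For $Q=P_J$ put $\lambda_Q=\sum_{j\in J}\varpi_j$, where the $\varpi_j$ are the fundamental weights. Then $d_\Psi(Q)$ is the largest number of positive roots of $\Psi$ that are not orthogonal to a given $W$-conjugate of $\lambda_Q$. It does not decrease when $Q$ shrinks.

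Say that $Q$, or its Levi root system, *avoids* $\Psi$ if $d_\Psi(Q)=|\Psi^+|$. Equivalently, some conjugate of that root system is disjoint from $\Psi$.

Every proper $Q$ avoids $A_1$, so (6) forces $r=3$. In type $G_2$, condition (6) fails for $\Psi=\Phi$, since $3\cdot5>14$.

We use the standard classification of Levi subsystems [Ca]. In $F_4$ and $E_n$ they are determined up to conjugacy by their type and root lengths, except that $3A_1$, $A_3+A_1$ and $A_5$ each give two classes in $E_7$.

### 5.1. Type $F_4$

The roots are $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. A tilde now marks a subsystem of short roots. The numbers $d_\Psi$ count reflections, so they respect the symmetry of the Coxeter diagram.

The conjugates of $\varpi_1$ are the long roots, and those of $\varpi_4$ are the short roots. Take $A_2=\{e_i-e_j:i\ne j\le3\}$, and take $B_2,B_3$ in coordinate subspaces. Inspection and the symmetry give:

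| $\Psi$ | $A_1,\tilde A_1$ | $A_2$ | $\tilde A_2$ | $B_2$ | $B_3$ | $C_3$ | $F_4$ |
|---|---|---|---|---|---|---|---|
| $d_\Psi(P_1)$ | 1 | 3 | 2 | 3 | 7 | 6 | 15 |
| $d_\Psi(P_4)$ | 1 | 2 | 3 | 3 | 6 | 7 | 15 |
| $\lvert\Psi^+\rvert+\operatorname{rk}\Psi$ | 2 | 5 | 5 | 6 | 12 | 12 | 28 |

All other flag varieties $G/Q$ with $Q$ proper have dimension at least $20$, and $\dim G=52$. So (6) forces two of the $Q_i$ to lie in $\{P_1,P_4\}$.

The vectors $(1,-1,0,0)$, $(2,1,0,1)$ and $\frac12(3,1,-1,1)$ are conjugates of $\varpi_1,\varpi_2,\varpi_3$. They show that every proper $Q\ne P_4$ avoids $A_2$. So $(P_1,P_1,Q)$ violates (6) unless $Q=P_4$. Symmetrically, $(P_4,P_4,Q)$ violates it unless $Q=P_1$.

It remains to treat $(P_1,P_4,Q)$. By the table, (6) holds if and only if $\dim G/Q\le22$ and $Q$ avoids neither $B_3$ nor $C_3$. The Levi subsystems of these two types are the sets $\Phi\cap\gamma^\perp$ with $\gamma\in\Phi$. Let $\Sigma$ be the Levi root system of $Q$. We must decide whether some root $\gamma$ is orthogonal to no root of $\Sigma$.

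* If $\Sigma$ lies in $A_2$ or $\tilde A_2$, take $\gamma$ in that system. If $\Sigma=A_1+\tilde A_1$, with base $e_1-e_2,\ \frac12(1,1,1,1)$, take $\gamma=e_1$. These cases are infinite.
* If $\Sigma\supseteq B_2$, there is no such $\gamma$, since $d_{B_2}(P_1)=d_{B_2}(P_4)=3<4$.
* If $\Sigma=A_2+\tilde A_1$, there is no such $\gamma$. Indeed, a root orthogonal to no root of $A_2$ has its first three coordinates distinct. It therefore lies in $A_2$, and is orthogonal to $\tilde A_1$. The case $\tilde A_2+A_1$ is symmetric.

In the last two cases $\dim G/Q\le20$. This gives the first row of Theorem E.

**Remark 7.** The preprint [BDEK] lists $(P_1,P_4,P_{1,4})$ as infinite, and otherwise agrees with this row. There is an independent check. The Richardson orbits of $P_{1,4}$ and $P_2$ both equal the unique nilpotent orbit of dimension $40$. So by [AG1, Theorem B], the triples $(P_1,P_4,P_{1,4})$ and $(P_1,P_4,P_2)$ are both finite or both infinite over $\mathbb C$. The second is finite in [BDEK] as well.

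### 5.2. Type $E$: reduction

Normalize the roots to have norm $2$, where *norm* means squared length. The *height* of $Q$ is the inner product of $\lambda_Q$ with the highest root. Order the $Q_i$ so that their heights satisfy $h_1\le h_2\le h_3$.

*For $j=2,3$, a parabolic subgroup of height at least $j$ avoids $A_j$.* To see this, grade the roots by $\lambda_Q$. The nilradical of the corresponding complex parabolic subalgebra is generated in degree $1$. So for $j=2$ there are roots $\gamma_1,\gamma_2$ of degree $1$ whose sum is a root. For $j=3$ we can choose them together with a third root $\gamma_3$ of degree $1$, such that $\gamma_1+\gamma_2+\gamma_3$ is also a root. Then $(\gamma_1,\gamma_2)=-1$ and $\{(\gamma_1,\gamma_3),(\gamma_2,\gamma_3)\}=\{0,-1\}$. In each case the $\gamma_i$ form a base of a Levi subsystem $A_j$ with no root of degree $0$.

If $h_1\ge2$, then (6) fails for $A_2$, since $9>8$. This disposes of $E_8$, which has no parabolic subgroup of height $1$. So $Q_1$ is $P_1$ or $P_6$ in $E_6$, or $P_7$ in $E_7$.

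In each case the crossed node is the first node of a subdiagram $D_5$. The weight $e_1$ of $D_5$ is non-orthogonal to four positive roots of $D_3=A_3$. So $d_{A_3}(Q_1)\ge4$. If $h_2\ge3$, then (6) fails for $A_3$, since $4+6+6>15$.

We may therefore assume $h_1=1$ and $h_2\le2$, and from now on $Q_3$ is arbitrary. In $E_6$ this gives exactly the listed choices of $Q_2$. In $E_7$ it gives $Q_2\in\{P_1,P_2,P_6,P_7\}$.

The projection of a conjugate of $\lambda_{Q_i}$ to the span of $\Psi$ is a weight of $\Psi$. Its pairings with roots are at most $h_i$ in absolute value. So $d_\Psi(Q_1)\le a_\Psi$ and $d_\Psi(Q_2)\le b_\Psi$, where $a_\Psi$ and $b_\Psi$ are the largest dimensions of flag varieties of type $\Psi$ of height at most $1$ and at most $2$.

| $\Psi$ | $A_1$ | $A_2$ | $A_3$ | $A_4$ | $A_5$ | $A_6$ | $D_4$ | $D_5$ | $D_6$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
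| $a_\Psi$ | 1 | 2 | 4 | 6 | 9 | 12 | 6 | 10 | 15 | 16 | 27 |
| $b_\Psi$ | 1 | 3 | 5 | 8 | 12 | 16 | 9 | 15 | 22 | 25 | 42 |
| $\lvert\Psi^+\rvert+\operatorname{rk}\Psi$ | 2 | 5 | 9 | 14 | 20 | 27 | 16 | 25 | 36 | 42 | 70 |

Thus (6) can fail only for $\Psi=A_5,A_6,D_6$. In these cases it fails exactly when $d_\Psi(Q_1)=a_\Psi$, $d_\Psi(Q_2)=b_\Psi$ and $Q_3$ avoids $\Psi$.

The weights attaining $a_{A_5}$ have norm $3/2$, and those attaining $a_{A_6}$ have norm $12/7$. Those attaining $b_{A_5}$ and $b_{D_6}$ are conjugate to $(1,1,0,0,-1,-1)$ and $(1,1,1,1,0,0)$ respectively, and have norm $4$. Projection does not increase the norm.

In $E_6$ only $A_5$ occurs, and $\lambda_{Q_1}$ has norm $4/3<3/2$. So (6) holds.

In $E_7$ the weight $\varpi_7$ has norm $3/2<12/7$, which excludes $A_6$. The weights $\varpi_1,\varpi_2,\varpi_7$ have norms $2,\ 7/2,\ 3/2$, all less than $4$. So (6) holds for $Q_2=P_1,P_2,P_7$. This gives the two middle rows of Theorem E.

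### 5.3. The triples $(P_7,P_6,Q)$ in $E_7$

Let $\Theta$ be the subsystem $A_5$ with base $\alpha_2,\alpha_4,\alpha_5,\alpha_6,\alpha_7$. We claim that *(6) fails if and only if $Q$ avoids $\Theta$.*

The only dominant weights of norms $3/2$ and $4$ are $\varpi_7$ and $\varpi_6$. So the weights
$$v=\tfrac12(\alpha_2+\alpha_5+\alpha_7)\qquad\text{and}\qquad\alpha_2+\alpha_5$$
are conjugate to $\varpi_7$ and $\varpi_6$. They give $d_\Theta(P_7)=9$ and $d_\Theta(P_6)=12$. So (6) fails if $Q$ avoids $\Theta$.

Conversely, if $Q$ avoids $D_6$, then it avoids $\Theta\subset D_6$. The other class of $A_5$ has a representative in $E_6=\Phi\cap\varpi_7^\perp$. For this representative, $d_\Psi(P_7)=9$ would force a conjugate of $\varpi_7$ to lie in the span of $\Psi$, by equality of norms. This is impossible, because $(w\varpi_7,\varpi_7)\in\frac12+\mathbb Z$ for all $w$. The claim follows.

The next lemma completes the proof of Theorem E.

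**Lemma 8.** *A Levi subsystem of $E_7$ avoids $\Theta$ if and only if it contains no Levi subsystem $A_4$, $A_3+A_2$ or $(A_3+A_1)''$.*

*Proof.* The roots orthogonal to $\Theta$ form a system $A_2$. In the resulting $A_2+A_5$ model, the roots of $E_7$ are
$$f_a-f_b,\qquad e_i-e_j,\qquad\pm[a;ij],\quad\text{where }[a;ij]=f_a+e_i+e_j .$$
Here $a\ne b$ lie in $\{1,2,3\}$ and $i\ne j$ lie in $\{1,\dots,6\}$. The inner products are $(f_a,f_b)=\delta_{ab}-\frac13$, $(e_i,e_j)=\delta_{ij}-\frac16$ and $(f_a,e_i)=0$. The subsystem $\Theta$ consists of the $e_i-e_j$.

*The systems $A_4$ and $A_3+A_2$ do not avoid $\Theta$.* They are the sets of roots orthogonal to $\varpi_1+\varpi_2+\varpi_7$ and to $\varpi_1+\varpi_5$. These weights have norms $16$ and $31/2$. A weight orthogonal to no root of $\Theta$ projects to a regular weight of $A_5$. Its norm is therefore at least $35/2$, the norm of the half-sum of the positive roots of $A_5$.

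*The system $(A_3+A_1)''$ does not avoid $\Theta$.* Write any conjugate of it as $\{\pm u_i\pm u_j\}\cup\{\pm\gamma\}$, with $u_1,u_2,u_3$ orthonormal. For the standard representative, the vectors $\pm u_i\pm\gamma/2$ form the orbit of $v$ under its Weyl group. So for every conjugate, these vectors are conjugates of the minuscule weight $\varpi_7$.

Let $\pi$ be the projection to the plane of the $f_a$. It sends conjugates of $\varpi_7$ into $\{0,\pm f_1,\pm f_2,\pm f_3\}$, since their pairings with roots are $0$ or $\pm1$. Hence $\pi(u_i)\pm\pi(\gamma)/2$ lie in this set.

Suppose $\gamma\notin\Theta$. Up to sign and renumbering, $\pi(\gamma)$ is $f_1$ or $f_1-f_2$. In the first case each $\pi(u_i)$ is $\pm f_1/2$ or $\pm(f_2-f_3)/2$. In the second case each is $\pm f_3/2$. Either way $\pi(u_i)=\pm\pi(u_j)$ for some $i\ne j$. So one of the roots $u_i\pm u_j$ lies in $\Theta$.

*All remaining Levi subsystems avoid $\Theta$.* A Levi subsystem containing none of the three has components only of types $A_1,A_2,A_3,D_4$. Both $D_4+A_1$ and $A_3+2A_1$ contain $(A_3+A_1)''$. By the list of Levi subsystems, each remaining one is conjugate into
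$$D_4,\qquad(A_3+A_1)',\qquad2A_2+A_1\qquad\text{or}\qquad A_2+3A_1 .$$
Here $(A_3+A_1)'$ is the other class of its type, and $A_2+3A_1$ contains both classes of $3A_1$.

Consider a linear form with values $x_i$ on $e_i$ and $y_a$ on $f_a$, where $\sum x_i=\sum y_a=0$. The roots it kills form a Levi subsystem, which is disjoint from $\Theta$ when the $x_i$ are distinct. The following choices realize all four types.

| $x$ | $y$ | roots killed, up to sign | type |
|---|---|---|---|
| $(-5,-3,-1,1,3,5)$ | $(0,0,0)$ | all $f_a-f_b$, $[a;16]$, $[a;25]$, $[a;34]$ | $D_4$ |
| same | $(2,2,-4)$ | $f_1-f_2$, $[1;15]$, $[2;15]$, $[1;24]$, $[2;24]$, $[3;36]$, $[3;45]$ | $A_3+A_1$ |
| same | $(2,0,-2)$ | $[1;15]$, $[2;34]$, $[3;26]$, $[1;24]$, $[2;16]$, $[3;35]$, $[2;25]$ | $2A_2+A_1$ |
| $(1,-2,3,-6,-4,8)$ | $(1,3,-4)$ | $[1;12]$, $[2;34]$, $[3;56]$, $[1;35]$, $[2;15]$, $[3;13]$ | $A_2+3A_1$ |

The types are read off from $([a;ij],[b;kl])=\delta_{ab}+|\{i,j\}\cap\{k,l\}|-1$. The second row is of class $(A_3+A_1)'$, because the other class does not avoid $\Theta$. ∎
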